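\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Set-up}
\numberwithin{equation}{section}

\title{Regular foliations by curves on rationally connected threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 14M22, 37F75}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We prove Touzet's conjecture for foliations by curves on all rationally
connected threefolds of Picard number at most two, and on three classes of
threefolds of higher Picard number. The general conjecture is not settled here.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to prove new cases of a conjecture of Touzet,
recorded in \cite{Druel17}. It predicts that a regular foliation on a
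rationally connected complex projective manifold is induced by a smooth
morphism with rationally connected fibres.

For surfaces, the conjecture follows from the work of Brunella
\cite{Brunella97}. Druel \cite{Druel17} proved it for weak Fano manifolds,
and Figueredo \cite{Figueredo} treated codimension one foliations on
threefolds with nef anticanonical class. Druel's theorem is extended to mildly
singular codimension one foliations in \cite{DPPT}, and the situation in
positive characteristic is studied in \cite{FMST}.

To see what positivity of $-K_X$ contributes, let $\mathcal F$ be a regular
foliation by curves on a manifold $X$ of dimension $n$. Unless its leaves are
rational curves, $K_{\mathcal F}$ is nef. On the other hand, Bott's vanishing
theorem gives
\[
(K_{\mathcal F}-K_X)^n=0.
\]
These two facts are incompatible when $X$ is weak Fano. However, already
among threefolds of Picard number two, there are unbounded families to which
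this argument does not apply. Examples are conic bundles over $\mathbb P^2$
with discriminant of large degree, and blow ups of $\mathbb P^3$ along curves
of large degree. Our main result needs no assumption on the anticanonical
class:

\begin{theorem}[= Theorem \ref{thm_two}]
Let $X$ be a smooth rationally connected projective threefold with
$\rho(X)\le 2$ and let $\mathcal F$ be a regular foliation of rank one on $X$.

Then $\mathcal F$ is induced by a smooth morphism with fibres $\mathbb P^1$.
\end{theorem}

The same method applies to some threefolds of higher, and even unbounded,
Picard number:

\begin{theorem}[cf.\ Theorems \ref{thm_bundle}, \ref{thm_conic} and
\ref{thm_blowup}]
Let $X$ be one of the following smooth projective threefolds:
\begin{enumerate}
\item a $\mathbb P^1$-bundle over an arbitrary smooth rational surface;
\item an extremal conic bundle over a rational surface $B$, with discriminant
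$\Delta$, such that $-K_B$ is nef and $4K_B+\Delta$ is pseudo-effective;
\item the blow up, along any disjoint union of smooth curves and points, of a
smooth Fano threefold $Y$ with $\rho(Y)=1$ and $(-K_Y)^3\le 24$.
\end{enumerate}

Then every regular foliation of rank one on $X$ is induced by a smooth
morphism with fibres $\mathbb P^1$.
\end{theorem}

A regular foliation by curves on a threefold imposes three relations among
intersection numbers, see Proposition \ref{prop_relations}. We evaluate these
relations along a Mori contraction and show that they contradict the nefness
of $K_{\mathcal F}$. This use of Chern numbers follows Brunella's approach to
surfaces \cite{Brunella97}. Related Chern class computations for foliations on
the blow up of $\mathbb P^3$ along a curve are due to Costa \cite{Costa06}.

These results fall short of Touzet's conjecture, even in dimension three. In
particular, we do not treat iterated blow ups, or conic bundles over arbitrary
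rational surfaces.

\section{Preliminaries}

We work over $\mathbb C$. The topological Euler characteristic of a variety
$V$ is denoted by $e(V)$. Equalities between divisors are understood up to
numerical equivalence, with rational coefficients.

\subsection{Regular foliations}
A {\bf regular foliation of rank one} $\mathcal F$ on a smooth variety $X$ is
a line subbundle $T_{\mathcal F}\subset T_X$. Its {\bf canonical class} is
$K_{\mathcal F}=-c_1(T_{\mathcal F})$ and its {\bf normal bundle} is
$N_{\mathcal F}=T_X/T_{\mathcal F}$. Bott's vanishing theorem
\cite{Bott70, BB72} states that every homogeneous polynomial in the Chern
classes of $N_{\mathcal F}$, of degree greater than the rank of
$N_{\mathcal F}$, is zero in $H^*(X,\mathbb C)$.

The following is well known.

\begin{lemma}\label{lem_nef}
Let $\mathcal F$ be a regular foliation of rank one on a smooth projective
variety $X$.

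Then either $K_{\mathcal F}$ is nef, or $\mathcal F$ is induced by a smooth
morphism with fibres $\mathbb P^1$.
\end{lemma}
\begin{proof}
Regular foliations have canonical singularities \cite[Lemma 3.10]{AD13}. If
$K_{\mathcal F}$ is not nef, then the cone theorem for log canonical rank one
foliations (\cite{BM16}, \cite[Theorem 1.2]{CS}) provides an
$\mathcal F$-invariant rational curve. As $\mathcal F$ is regular, this curve
is smooth and is a leaf. By \cite[Corollary 2.11]{Horing07}, a regular
foliation on a compact K\"ahler manifold with a compact rationally connected
leaf is induced by a submersion.
\end{proof}

\subsection{Extremal contractions}\label{s_mori}
Let $X$ be a smooth projective threefold and let $\varphi\colon X\to Y$ be the
contraction of a $K_X$-negative extremal ray, with $\dim Y>0$. By
\cite{Mori82}, one of the following holds:
\begin{enumerate}
\item $Y$ is a smooth curve and the general fibre is a del Pezzo surface;
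\item $Y$ is a smooth surface and $\varphi$ is a conic bundle, which we call
an {\bf extremal conic bundle};
\item $Y$ is terminal, $\varphi$ contracts a divisor $E$ to a point and
$K_X=\varphi^*K_Y+\alpha E$, where $(E,\mathcal O_E(E),\alpha)$ is one of
\[
(\mathbb P^2,\mathcal O(-1),2),\qquad (Q,\mathcal O(-1),1),\qquad
(\mathbb P^2,\mathcal O(-2),\tfrac12)
\]
and $Q\subset \mathbb P^3$ is an irreducible quadric;
\item $Y$ is smooth and $\varphi$ is the blow up of a smooth curve.
\end{enumerate}

\section{Chern class relations}

By Lemma \ref{lem_nef}, each of our theorems amounts to excluding the
following situation.

\begin{setup}\label{setup}
Let $X$ be a smooth rationally connected projective threefold and let
$\mathcal F$ be a regular foliation of rank one on $X$ such that
$L:=K_{\mathcal F}$ is nef. We write
\[
K:=K_X,\qquad c_2:=c_2(X),\qquad N:=c_1(N_{\mathcal F})=L-K.
\]
Since $\chi(\mathcal O_X)=1$, we have $-K\cdot c_2=24$.
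\end{setup}

\subsection{The basic relations}

\begin{proposition}\label{prop_relations}
In Set-up \ref{setup}, we have
\begin{align}
N^3&=0,\label{eq_A}\\
c_2\cdot N+K\cdot N^2&=0,\label{eq_B}\\
(K^2-c_2)\cdot N+e(X)-24&=0.\label{eq_C}
\end{align}
\end{proposition}
\begin{proof}
From $c(T_X)=(1-L)(1+N+c_2(N_{\mathcal F}))$ we get
\[
c_2(N_{\mathcal F})=c_2+L\cdot N,\qquad e(X)=-L\cdot c_2(N_{\mathcal F}).
\]
Bott's theorem gives $N^3=N\cdot c_2(N_{\mathcal F})=0$. As $L=N+K$, this
proves \eqref{eq_A} and \eqref{eq_B}. It also shows that
\[
e(X)=-K\cdot c_2(N_{\mathcal F})=24-K\cdot N^2-K^2\cdot N,
\]
which together with \eqref{eq_B} gives \eqref{eq_C}.
\end{proof}

\begin{lemma}\label{lem_U}
In Set-up \ref{setup}, write $L=-aK+D$, where $a\ge 0$ and $D$ is a
$\mathbb Q$-divisor, and let $b:=a+1$. Then
\begin{equation}\label{eq_U}
24b+c_2\cdot D+\frac1b\,D\cdot N^2=0.
\end{equation}
\end{lemma}
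\begin{proof}
We have $N=-bK+D$. Hence $c_2\cdot N=24b+c_2\cdot D$, and \eqref{eq_A} reads
$bK\cdot N^2=D\cdot N^2$. We conclude by \eqref{eq_B}.
\end{proof}

\subsection{Conic bundles}

\begin{lemma}\label{lem_conic}
In Set-up \ref{setup}, let $\varphi\colon X\to B$ be an extremal conic bundle
with discriminant $\Delta$. Write $L=-aK+\varphi^*U$ and let
\[
W:=4K_B+\Delta,\qquad V:=4U-aW.
\]

Then $a\ge0$, the divisor $V$ is nef and
\[
U\cdot(V-6K_B)=-24(a+1).
\]
\end{lemma}
\begin{proof}
Intersecting $L$ with a fibre shows that $a\ge 0$. Let $b=a+1$.

Let $C\subset B$ be a general very ample curve, of genus $g$, and let
$S=\varphi^{-1}(C)$. Then $S\to C$ has $\Delta\cdot C$ singular fibres, each of
which is a pair of lines. Thus
\[
e(S)=4-4g+\Delta\cdot C,\qquad K_S^2=8-8g-\Delta\cdot C.
\]
Moreover, $S|_S$ is numerically the sum of $C^2$ fibres. The normal bundle
sequence of $S$ and the adjunction formula give
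\[
c_2\cdot\varphi^*C=(\Delta-2K_B)\cdot C,\qquad K^2\cdot\varphi^*C=-W\cdot C.
\]
By linearity, these formulae hold for every divisor on $B$.

It follows that $L^2\cdot\varphi^*C=aV\cdot C$ for every curve $C\subset B$.
Hence $V$ is nef if $a>0$. If $a=0$, then $\varphi^*V=4L$ and again $V$ is nef.

Finally, $\varphi^*U\cdot N^2=-b^2\,U\cdot W+4b\,U^2$. Therefore \eqref{eq_U}
becomes
\[
24b+U\cdot(\Delta-2K_B-bW+4U)=0,
\]
and the divisor in brackets is $V-6K_B$.
\end{proof}

\subsection{Blow ups}\label{s_blowup}
Let $Y$ be a smooth Fano threefold with $\rho(Y)=1$. Note that
$e(Y)=4-b_3(Y)\le 4$. Let $\varphi\colon X\to Y$ be the blow up of a disjoint
union of smooth curves $\Gamma_i$ and points $p_j$, with exceptional divisors
$E_i$ and $E'_j$. We set
\[
H:=-\varphi^*K_Y,\quad h:=H^3,\quad \kappa_i:=-K_Y\cdot\Gamma_i,\quad
n_i:=\deg N_{\Gamma_i/Y}.
\]
Then $h>0$, $\kappa_i>0$ and $e(\Gamma_i)=\kappa_i-n_i$. We will use the
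standard formulae
\begin{gather*}
H^2\cdot E_i=0,\qquad H\cdot E_i^2=-\kappa_i,\qquad E_i^3=-n_i,\qquad
c_2(X)\cdot E_i=\kappa_i,\\
H\cdot E'_j=0,\qquad (E'_j)^3=1,\qquad c_2(X)\cdot E'_j=0,\qquad
c_2(X)\cdot H=24+\sum_i\kappa_i.
\end{gather*}

\begin{lemma}\label{lem_blowup}
In Set-up \ref{setup}, suppose that $X$ is as above and write
\[
L=(t-1)H-\sum_i a_iE_i-\sum_j a'_jE'_j.
\]

Then $t\ge 1$, $a_i\ge0$, $a'_j\ge 0$ and
\begin{equation}\label{eq_blowup}
t(h-24)+e(Y)-24+\sum_i\big(a_in_i-(2t+a_i)\kappa_i\big)-\sum_j(4a'_j+6)=0.
\end{equation}
\end{lemma}
\begin{proof}
The inequalities follow by intersecting $L$ with $H^2$ and with the curves
contracted by $\varphi$. We have
\[
-K=H-\sum_iE_i-2\sum_jE'_j,\qquad
N=tH-\sum_i(a_i+1)E_i-\sum_j(a'_j+2)E'_j.
\]
Therefore
\begin{align*}
K^2\cdot N&=th+\sum_i\big((a_i+1)n_i-(t+2a_i+2)\kappa_i\big)-4\sum_j(a'_j+2),\\
c_2\cdot N&=24t+\sum_i(t-a_i-1)\kappa_i,\\
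e(X)&=e(Y)+\sum_i(\kappa_i-n_i)+\sum_j2.
\end{align*}
Substituting in \eqref{eq_C} gives \eqref{eq_blowup}.
\end{proof}

\section{Threefolds of Picard number two}

We first locate $K_{\mathcal F}$ in the N\'eron--Severi space.

\begin{lemma}\label{lem_positive}
In Set-up \ref{setup}, suppose that $\rho(X)=2$. Let $\varphi\colon X\to Y$ be
the contraction of a $K$-negative extremal ray $R$ and let $H$ be the pullback
of an ample $\mathbb Q$-divisor on $Y$.

Then $L=-aK+uH$ with $a\ge 0$ and $u>0$. Moreover, if $b:=a+1$, then
\begin{equation}\label{eq_H}
\frac{24b}{u}+c_2\cdot H+\frac1b\,H\cdot N^2=0.
\end{equation}
\end{lemma}
\begin{proof}
The classes $K$ and $H$ span $N^1(X)_{\mathbb Q}$, and $a\ge0$ because
$L\cdot R\ge 0$. By Lemma \ref{lem_U}, we have $u\ne 0$ and \eqref{eq_H} holds.

Suppose that $u<0$. Since $L$ is nef, we have $a>0$. Consider the equality
$aN=bL-uH$. The nef divisor $L$ is positive on $R\setminus\{0\}$, and the nef
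divisor $H$ is positive on $\overline{\rm NE}(X)\setminus R$. By Kleiman's
criterion $N$ is ample, contradicting \eqref{eq_A}.
\end{proof}

\begin{theorem}\label{thm_two}
Let $X$ be a smooth rationally connected projective threefold with
$\rho(X)\le 2$ and let $\mathcal F$ be a regular foliation of rank one on $X$.

Then $\mathcal F$ is induced by a smooth morphism with fibres $\mathbb P^1$.
\end{theorem}
\begin{proof}
Suppose not, so that we are in Set-up \ref{setup}. If $\rho(X)=1$, then $X$ is
Fano and $N=L-K$ is ample, contradicting \eqref{eq_A}. Thus $\rho(X)=2$. As
$K$ is not nef, there is a contraction $\varphi\colon X\to Y$ as in Lemma
\ref{lem_positive}, whose notation we keep. We go through the four cases of
Section \ref{s_mori}. In the last two, $Y$ is uniruled, $\mathbb Q$-factorial
and terminal with $\rho(Y)=1$. Hence $-K_Y$ is ample, and we take
$H=-\varphi^*K_Y$.

\medskip

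Case (1). Let $H$ be the class of a general fibre $F$. Then
\[
c_2\cdot H=e(F)>0,\qquad H\cdot N^2=b^2K_F^2>0,
\]
contradicting \eqref{eq_H}.

\medskip

Case (2). Here $Y$ is a smooth rational surface with $\rho(Y)=1$, so
$Y=\mathbb P^2$. In the notation of Lemma \ref{lem_conic}, the divisor $U$ is
ample because $u>0$, and $V-6K_Y$ is ample because $V$ is nef. Their
intersection number is then positive, contradicting Lemma \ref{lem_conic}.

\medskip

Case (3). By Riemann--Roch,
\[
12=12\chi(\mathcal O_E)=E\cdot(E+K)\cdot(2E+K)+c_2\cdot E.
\]
Thus $c_2\cdot E$ equals $0$, $0$ and $-3$ in the three possible cases, and
$c_2\cdot H=24+\alpha\,c_2\cdot E>0$. Since $H\cdot E=0$, we also have
$H\cdot N^2=(b+u)^2H^3>0$. This contradicts \eqref{eq_H}.

\medskip

Case (4). We use the notation of Section \ref{s_blowup}, dropping the index
$i$. Let $x:=u/b>0$ and $z:=1+x$. Then $N=b(zH-E)$. In Lemma \ref{lem_blowup}
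we therefore have $t=bz$, and the coefficient of $-E$ in $L$ is $a=b-1$.
Equation \eqref{eq_A} gives
\begin{equation}\label{eq_n}
n=3z\kappa-z^3h.
\end{equation}
As $H\cdot N^2=b^2(z^2h-\kappa)$ and $c_2\cdot H=24+\kappa$, Equation
\eqref{eq_H} gives
\begin{equation}\label{eq_kappa}
bx(\kappa-z^2h)=24z+x\kappa.
\end{equation}
In particular, $\kappa>z^2h$. Using first \eqref{eq_n} and then
\eqref{eq_kappa}, we compute
\begin{align*}
an-(2t+a)\kappa&=(bx-3z+1)\kappa-az^3h\\
&=24z-2z\kappa+(z^3-bz^2)h.
\end{align*}
Hence the left hand side of \eqref{eq_blowup} is equal to
\[
-bxzh-z(2\kappa-z^2h)-24az-(24-e(Y)).
\]
This is negative, which is a contradiction.
\end{proof}

\section{Threefolds of higher Picard number}

\subsection{$\mathbb P^1$-bundles}

\begin{theorem}\label{thm_bundle}
Let $B$ be a smooth projective rational surface, let $\pi\colon X\to B$ be a
$\mathbb P^1$-bundle and let $\mathcal F$ be a regular foliation of rank one
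on $X$.

Then $\mathcal F$ is induced by a smooth morphism with fibres $\mathbb P^1$.
\end{theorem}

This morphism need not be $\pi$, as the flag variety
$\mathbb P(T_{\mathbb P^2})$ shows.

\begin{proof}
Suppose that we are in Set-up \ref{setup}. Let $\xi:=-\frac12K_{X/B}$ and
$k:=K_B^2\le 9$. We omit $\pi^*$ from the notation. The class $\xi$ has degree
one on the fibres, and $\xi^2\cdot D=0$ for every divisor $D$ on $B$. Moreover,
\[
K=-2\xi+K_B,\qquad c_2=c_2(B)-2\xi\cdot K_B,\qquad e(X)=2(12-k).
\]

Write $L=d\xi+A$, where $d\ge 0$ is an integer and $A$ is a
$\mathbb Q$-divisor on $B$. Then $A$ is nef. Indeed, this is clear if $d=0$,
and otherwise it follows from $L^2\cdot\pi^*C=2d\,A\cdot C$ for curves
$C\subset B$. Set
\[
m:=d+2,\qquad P:=A-K_B,\qquad x:=P^2,\qquad y:=K_B\cdot P,
\]
so that $N=m\xi+P$.

Equation \eqref{eq_A} gives $\xi^3=-3x/m^2$. It follows that
\begin{gather*}
K\cdot N^2=4x+2my,\qquad c_2\cdot N=m(12-k)-2y,\\
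K^2\cdot N=mk-4y-\frac{12x}{m}.
\end{gather*}
Thus \eqref{eq_B} and \eqref{eq_C} become
\[
4x+2(d+1)y+m(12-k)=0,\qquad \frac{6x}{m}+y=(d+1)k-6m.
\]
The unique solution of this linear system is
\[
x=\frac{d(d+2)\tau}{4},\qquad y=-\frac{k+(d-1)\tau}{2},
\]
where
\[
\tau:=\frac{(2d+3)k-12(d+2)}{2d+1}.
\]
In particular,
\[
A^2=x+2y+k=\frac{(d^2-2d+4)\tau}{4},\qquad
A\cdot K_B=y+k=\frac{k-(d-1)\tau}{2}.
\]

Since $A^2\ge0$, we have $\tau\ge 0$ and therefore $k>6$. By Riemann--Roch,
$-K_B$ is effective, and so $A\cdot K_B\le0$. This means that
\[
\mu:=\frac{(d-1)\tau}{k}\ge 1.
\]
In particular, $d\ge 2$. The inequality $k\le 9$ is equivalent to
$3\tau\le k$, and hence $d-1\ge 3\mu$.

Finally, since $K_B^2>0$, the Hodge index theorem gives $y^2\ge kx$. Thus
\[
(1+\mu)^2\ge\mu\,\frac{d(d+2)}{d-1}>\mu(d+3)\ge\mu(3\mu+4).
\]
It follows that $2\mu^2+2\mu<1$, contradicting $\mu\ge1$.
\end{proof}

\subsection{Conic bundles with large discriminant}

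\begin{theorem}\label{thm_conic}
Let $X$ be a smooth projective threefold and let $X\to B$ be an extremal conic
bundle over a rational surface, with discriminant $\Delta$. Suppose that
$-K_B$ is nef and that $4K_B+\Delta$ is pseudo-effective.

Then every regular foliation of rank one on $X$ is induced by a smooth
morphism with fibres $\mathbb P^1$.
\end{theorem}
\begin{proof}
Both the base and the general fibre are rationally connected, and so $X$ is
rationally connected by \cite{GHS03}. Suppose that we are in Set-up
\ref{setup}, and use the notation of Lemma \ref{lem_conic}. The divisor
$4U=V+aW$ is pseudo-effective and the divisor $V-6K_B$ is nef. Hence
$U\cdot(V-6K_B)\ge0$, contradicting Lemma \ref{lem_conic}.
\end{proof}

\subsection{Blow ups of Fano threefolds}

The next result applies, for instance, to every Fano threefold of Picard
number one and index one, and to smooth cubic threefolds.

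\begin{theorem}\label{thm_blowup}
Let $Y$ be a smooth Fano threefold with $\rho(Y)=1$ and $(-K_Y)^3\le24$. Let
$X$ be the blow up of $Y$ along a disjoint union of smooth curves and points.

Then every regular foliation of rank one on $X$ is induced by a smooth
morphism with fibres $\mathbb P^1$.
\end{theorem}
\begin{proof}
Suppose that we are in Set-up \ref{setup}, and use the notation of Lemma
\ref{lem_blowup}. Since $L$ is nef,
\[
0\le L^2\cdot E_i=a_i\big(2(t-1)\kappa_i-a_in_i\big).
\]
Thus $a_in_i\le 2(t-1)\kappa_i$ if $a_i>0$, and the same inequality is clear
if $a_i=0$. It follows that
\[
a_in_i-(2t+a_i)\kappa_i\le-(2+a_i)\kappa_i<0
\]
for every $i$. As $h\le 24$ and $e(Y)\le 4$, the left hand side of
\eqref{eq_blowup} is negative, which is a contradiction.
\end{proof}

\end{document}
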